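# Optimal Rates for Multi-Receiver Online Bayesian Persuasion with Unknown Type Profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bayesian persuasion, a sender who knows the state of nature chooses what to reveal in order to steer self-interested receivers. We study the online problem with $n$ receivers, $m$ types per receiver, and partial feedback: an adversary picks the types, and the sender sees only actions. Existing regret bounds are exponential in $n$ unless the sender is told in advance which $D$ type profiles will occur. We remove this assumption. First, we give an algorithm with regret $T^{2/3}$ times a polynomial in all the parameters, for arbitrary sender utilities. Then, we obtain regret $\sqrt{m^hT}$ times a polynomial, where $h=\min\{n,\log_2 D\}$. Finally, we show that the smaller of these two bounds is the minimax regret up to polynomial factors. For $D\ge m$, the lower bound needs only three states and binary actions.

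## 1 Introduction

*Bayesian persuasion* (Kamenica and Gentzkow, 2011) asks how much a better-informed party can gain by controlling what others learn. Its applications include advertising (Emek et al., 2014) and voting (Alonso and Câmara, 2016). A sender commits to a randomized rule that turns the state of nature into signals, and each receiver acts optimally given the signal it sees. With several receivers, the sender may address each one privately and correlate their signals (Dughmi and Xu, 2017; Arieli and Babichenko, 2019).

Designing such a rule requires knowing the receivers' utilities. Castiglioni et al. (2020) relax this requirement in *online Bayesian persuasion*, where an adversary selects the receiver's type at each round. Under *partial feedback*, the sender observes the receiver's action but not its type. For one receiver, Bernasconi et al. (2023) obtain the optimal $\tilde O(\sqrt T)$ rate by a reduction to linear bandits.

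With $n$ receivers of $m$ types each there are $m^n$ type profiles, so guarantees are stated in terms of the number $D$ of profiles that the adversary uses. When types are observed, these profiles can be recorded as they appear (Castiglioni et al., 2021). Under partial feedback, Bernasconi et al. (2023) obtain regret $\tilde O(\mathrm{poly}(D)\sqrt T)$, but they need the list of profiles in advance, and they remark that building it on the fly seems infeasible. Without the list, their bound becomes $\tilde O(m^{3n/2}\sqrt T)$.

Related models face the same obstacle. In multi-follower Stackelberg games with action feedback, the bounds of Personnat et al. (2026) are exponential in either the number of followers or the number of leader actions. For stochastic MDPs with $D$ unknown deterministic reward functions, the sample complexity of Kwon et al. (2023) has exponent $O(\log D)$.

**Contributions.** We determine the regret when the profiles are unknown. Up to factors polynomial in the instance parameters, $D$ and $\log T$, it is

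$$
\min\Big\{T^{2/3},\ \sqrt{m^{h}\,T}\Big\},\qquad h:=\min\{n,\log_2D\}. \tag{1}
$$

The upper bound holds for every instance (Theorem 4.2). The lower bound holds for $n\ge2$ and $D\ge m\ge96$, with three states and two actions (Corollary 5.2). This has three consequences.

- Polynomial regret does not require the list of profiles.
- For fixed $m$, the setting of Castiglioni et al. (2021), the $\sqrt T$ rate is attainable with a coefficient polynomial in $n$ and $D$.
- For general $m$, the best exponent of $T$ compatible with a polynomial coefficient is exactly $2/3$. With known profiles it is $1/2$.

The upper bounds come from a general algorithm that maintains a short list of candidate profiles, although it may never identify a single true one. It uses the weight doubling of Winnow (Littlestone, 1988) and a linear bandit algorithm that tolerates corrupted rounds, with a guarantee of the kind proved by Liu et al. (2024). The main new ingredients are two covering lemmas that turn weights into lists. One of them uses the binomial weights of Berlekamp (1964) and Cesa-Bianchi et al. (1996), and is related to the halving arguments of Wigderson and Yehudayoff (2012). The shape of (1), and the use of costly informative actions in the lower bound, parallel sparse linear bandits (Hao et al., 2020).

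We do not optimize the polynomial factors. Our algorithms do not run in polynomial time, which is ruled out already for one receiver unless $\mathsf{NP}\subseteq\mathsf{RP}$ (Castiglioni et al., 2020).

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, $\binom{\alpha}{\le\beta}=\sum_{i\le\beta}\binom{\alpha}{i}$, and $\Delta_\Omega$ for the distributions on a finite set $\Omega$.

There are $n$ receivers with a common finite action set $A$. Receiver $r$ has a set $\mathcal K_r$ of at most $m$ types, where $m\ge2$, and $\mathcal K=\prod_r\mathcal K_r$ is the set of *type profiles*. The state is drawn from a full-support prior $\mu$ on a set $\Theta$ of size $d$. Type $j$ of receiver $r$ has utility $u^r_j:A\times\Theta\to[0,1]$. The sender has an arbitrary utility $u^{\mathsf s}:A^n\times\Theta\to[0,1]$. The sender knows all these data.

A *direct signal* for receiver $r$ is a map $\sigma:\mathcal K_r\to A$ that recommends an action to each type. For a signal profile $s=(\sigma_1,\dots,\sigma_n)$ and $k\in\mathcal K$, let $s(k)=(\sigma_r(k_r))_{r\in[n]}$. A *signaling scheme* $\phi$ specifies a distribution $\phi_\theta$ over signal profiles for each state, with marginals $\phi^r_\theta$.

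A signal $\sigma$ is *persuasive at* $\lambda\in\mathbb R_+^\Theta$ if

$$
\sigma(j)\in\arg\max_{a\in A}\sum_{\theta}\mu_\theta\lambda_\theta\,u^r_j(a,\theta)\qquad\text{for all }j\in\mathcal K_r .
$$

The vectors at which a signal is persuasive form a closed convex cone. A scheme is *persuasive* if every signal $\sigma$ of every receiver $r$ is persuasive at $(\phi^r_\theta(\sigma))_{\theta\in\Theta}$. Persuasive schemes form a polytope $\mathcal P$.

As in Castiglioni et al. (2021) and Bernasconi et al. (2023, Section 4), receivers follow persuasive recommendations, including when they are indifferent. Our $T^{2/3}$ bound uses this convention. The sender's expected utility is

$$
u^{\mathsf s}(\phi,k)=\sum_{\theta,s}\mu_\theta\phi_\theta(s)\,u^{\mathsf s}(s(k),\theta).
$$

An oblivious adversary fixes a set $\overline{\mathcal K}\subseteq\mathcal K$ with $|\overline{\mathcal K}|\le D$ and a sequence $k_1,\dots,k_T\in\overline{\mathcal K}$. The sender does not know $\overline{\mathcal K}$. We assume that it knows $D\ge2$; Remark A.1 removes this assumption.

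At round $t$, the sender commits to $\phi_t\in\mathcal P$. It then observes $\theta_t\sim\mu$, the signals $s_t\sim\phi_{t,\theta_t}$, and the actions $s_t(k_t)$. Its regret is

$$
R_T=\max_{\phi\in\mathcal P}\sum_{t=1}^Tu^{\mathsf s}(\phi,k_t)-\sum_{t=1}^T\mathbb E\big[u^{\mathsf s}(\phi_t,k_t)\big].
$$

Throughout, $h=\min\{n,\log_2D\}$, and $\mathrm{poly}$ denotes a polynomial with absolute degree and coefficients.

## 3 Online Learning Against a Finite Number of Unknown Profiles

We first study an abstract problem that keeps the product structure of the feedback and drops the incentives. A *test* for component $r$ is a map $\sigma:\mathcal K_r\to A$. A *query* $s$ consists of one test per component. A *cell* of a test or query is the set of types or profiles that produce a given answer.

The learner has a finite set $\Omega$ of *outcomes* and a compact convex decision set $\mathcal X\subseteq\Delta_\Omega$. Each outcome $\omega$ has a query $s_\omega$ and a loss $\ell(\omega,k)\in[0,1]$ that depends on $k$ only through $s_\omega(k)$. At round $t$, the learner picks $x_t\in\mathcal X$ and observes $\omega_t\sim x_t$ and $s_{\omega_t}(k_t)$. The adversary is as in Section 2. With $\ell_t=\ell(\cdot,k_t)$, the regret is $R_T=\max_{x\in\mathcal X}\mathbb E\sum_t\langle x_t-x,\ell_t\rangle$.

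A persuader can send some signals only rarely. The next definition allows for this, provided that such signals are rare under every decision.

**Definition 3.1.** The problem is *$(G,\kappa)$-layered* if there are a partition $\Omega_0,\Omega_1,\dots,\Omega_G$ of $\Omega$, nonempty product sets of queries $\mathcal S^g=\prod_r\mathcal S^g_r$, and numbers $q_g\in(0,1]$ such that, for all $g\in[G]$:

- (L1) $s_\omega\in\mathcal S^g$ for all $\omega\in\Omega_g$;
- (L2) for each $s\in\mathcal S^g$, some $x\in\mathcal X$ asks $s$ with probability at least $q_g$;
- (L3) $x(\Omega_g)\le\kappa q_g$ and $x(\Omega_0)\le1/T$ for all $x\in\mathcal X$.

**Definition 3.2.** A type $j\in\mathcal K_r$ is *rigid* in layer $g$ if all tests in $\mathcal S_r^g$ give it the same answer. It is *movable* if two tests in $\mathcal S^g_r$ differ at $j$ and agree on every other type. The problem has the *switching property* if, in every layer, each type is rigid or movable.

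**Theorem 3.3.** *There is $P=\mathrm{poly}(n,m,D,G,\kappa,\log|\Omega|,\log T)$ such that every $(G,\kappa)$-layered problem admits:*

*(a) an algorithm with $R_T\le P\sqrt{m^hT}$;*

*(b) under the switching property, an algorithm with $R_T\le P\,T^{2/3}$.*

Within a layer, we identify two types if no test of that layer separates them. By (L1), the losses of the layer remain well defined. Neither $m$ nor $D$ increases. The switching property is preserved, since a movable type is separated from every other type.

### 3.1 Learning from Imperfect Lists

Suppose that before each round the learner receives, for each layer, a list of at most $M$ profiles. A round is a *miss* for layer $g$ if $k_t$ is not on that layer's list. Let $F_g$ be the number of such rounds. The learner is not told when a miss occurs.

**Lemma 3.4.** *There is a regret minimizer $\mathfrak R$ such that, for every fixed sequence of at most $T$ profiles and lists, and every $x\in\mathcal X$,*

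$$
\mathbb E\sum_t\langle x_t-x,\ell_t\rangle\le\sqrt{2MT}\,\big(\ln|\Omega|+3G\log_2(2T)\big)+G+1+6\kappa\sqrt M\sum_{g=1}^Gq_gF_g .
$$

### 3.2 Building the Lists on the Fly

Fix a layer, with query set $\mathcal S$. We keep weights $w:\mathcal K\to\mathbb R_+$ of total $2D$, initially uniform. A set $B\subseteq\mathcal K$ is *light* if $w(B)<1$. To *promote* a light set, we double its weights and rescale the total to $2D$.

**Lemma 3.5.** *If every promoted set intersects $\overline{\mathcal K}$, there are at most $U:=6nD\ln m$ promotions.*

We therefore want a short list such that every unlisted profile lies in one of a few light sets that we can monitor. Frequent misses will then cause a promotion. The first construction monitors cells, whose membership is directly observable.

**Lemma 3.6.** *Let $\alpha,\beta\ge0$ be integers, and let $w$ have total weight $W$ with $1\le W<\binom{\alpha}{\le\beta}$. There are $Y\subseteq\mathcal K$ and $Q\subseteq\mathcal S$ with*

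$$
|Y|\le Wm^\alpha,\qquad|Q|\le nWm^\beta,
$$

*such that every profile outside $Y$ lies in a light cell of a query in $Q$.*

We will take $\alpha\approx\log_2D$ and $\beta\approx\alpha/2$. The number of misses scales with $|Q|$, and by Lemma 3.4 each one costs about $\sqrt{|Y|}$. With these parameters, both $|Y|$ and $|Q|\sqrt{|Y|}$ are about $m^{\log_2D}$, which gives the exact exponent in (1).

The second construction has polynomial size, but its sets can be monitored only statistically. Call $B\subseteq\mathcal K$ *estimable* if there is a random pair $(s,f)$, with $s\in\mathcal S$ and $f:A^n\to[-1,1]$, such that $\mathbb E[f(s(k))]=\mathbb 1[k\in B]$ for every $k$.

**Lemma 3.7.** *Assume the switching property, and let $w$ have total weight $W\ge1$. There are $Y\subseteq\mathcal K$ with $|Y|\le W^2$ and at most $nmW^2$ light estimable sets that cover $\mathcal K\setminus Y$.*

A *probe* is a query from Lemma 3.6, or the random query associated with a set from Lemma 3.7. To run a probe with query $s$ in layer $g$, the learner plays a decision that asks $s$ with some probability $q'\ge q_g$. If $s$ is asked, it keeps the answer with probability $q_g/q'$. Thus the probe *succeeds* with probability exactly $q_g$, whatever $s$ is.

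> **Algorithm 1: No-regret algorithm for unknown profiles**
>
> **Require:** an exploration rate $\gamma$; a covering lemma that gives lists of size at most $M$ and at most $N$ probes.
>
> 1. In each layer, start from uniform weights and compute the list and the probes.
> 2. At each round, with probability $1-\gamma$, let $\mathfrak R$ play and update with the current lists.
> 3. Otherwise, draw $g\in[G]$ and $i\in[N]$ uniformly. Run probe $i$ of layer $g$, or play arbitrarily if there is no such probe.
> 4. If the probe certifies that a light set intersects $\overline{\mathcal K}$, promote that set and recompute the list and probes of layer $g$.

Appendix A specifies the certification rules and proves all the results of this section.

## 4 Regret Bounds for Online Bayesian Persuasion with Unknown Type Profiles

To apply the framework, let the outcomes be the pairs $(\theta,s)$, with query $s$ and loss $1-u^{\mathsf s}(s(k),\theta)$. Let $\mathcal X$ consist of the distributions $x(\theta,s)=\mu_\theta\phi_\theta(s)$ with $\phi\in\mathcal P$. The two notions of regret coincide, and $\ln|\Omega|\le\ln d+nm\ln|A|$.

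We form layers by grouping signals according to how often they can be sent in a given state. The switching property follows from convexity: a type that changes its action somewhere in a convex region must be indifferent at some point of it.

**Lemma 4.1.** *Every instance of online Bayesian persuasion is $(G,2nd)$-layered with $G=d(1+\lceil\log_2(ndT)\rceil)$, and these layers have the switching property.*

The proof is in Appendix B. Running the better of the two algorithms of Theorem 3.3 gives our main upper bound.

**Theorem 4.2.** *Multi-receiver online Bayesian persuasion with partial feedback and at most $D$ unknown type profiles admits an algorithm with*

$$
R_T\le\mathrm{poly}(n,m,d,D,\log|A|,\log T)\cdot\min\Big\{T^{2/3},\sqrt{m^hT}\Big\}.
$$

The bound does not depend on the smallest prior probability or on any margin in the receivers' utilities. Since $m^h\le D^{\log_2m}$, the coefficient of $\sqrt T$ is polynomial for every fixed $m$.

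## 5 A Matching Lower Bound

In our hard instance, the adversary plants a correlation among $\nu$ receivers. The sender profits from it only by moving every receiver's belief in the correct direction, out of $L$ possible ones. The signals that could reveal these directions separately are costly. The sender must therefore either pay for information or search through exponentially many combinations.

**Theorem 5.1.** *For all integers $\nu\ge1$ and $L\ge16$, there is an instance with three states, two actions, $\nu+1$ receivers and at most $5L+2$ types per receiver with the following property. For every $T$ and every algorithm, some sequence with at most $2^{\nu+1}+3L$ distinct profiles gives*

$$
R_T\ge\frac{1}{6144\,L\nu\,2^{\nu/2}}\min\Big\{T^{2/3},\sqrt{(L/2)^\nu\,T}\Big\}.
$$

**Corollary 5.2.** *Let $n\ge2$ and $D\ge m\ge96$. There is an instance with three states, two actions, at most $n$ receivers and at most $m$ types per receiver on which every algorithm, against some sequence with at most $D$ profiles, has*

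$$
R_T=\Omega\Big((mD)^{-3}\min\big\{T^{2/3},\sqrt{m^hT}\big\}\Big).
$$

**Corollary 5.3.** *For no constant $\zeta<2/3$ is there an algorithm with regret $\mathrm{poly}(n,m,D,\log T)\,T^{\zeta}$ on all instances with three states and two actions.*

The proofs are in Appendix C. With more actions, the condition $D\ge m$ can be weakened to $D\ge8$ (Remark C.1).

## 6 Further Applications

Theorem 3.3 also applies when the learner can ask any query in a product set directly. Such a problem has one layer, with $G=\kappa=q_1=1$.

**Online Bidding in Simultaneous Auctions.** Daskalakis and Syrgkanis (2016) study bidding against $D$ vectors of competing bids under full feedback. Bernasconi et al. (2023) treat partial feedback when these vectors are known. Consider $n$ simultaneous first-price auctions with $m$ bid levels, where the vectors are unknown and the bidder sees only which items it wins.

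The type of an item is its lowest winning level $j\in[m]$. Bidding level $i\in\{0,\dots,m\}$ is the test $j\mapsto\mathbb 1[i\ge j]$, where $0$ means abstaining. Levels $j-1$ and $j$ differ only on type $j$, so the switching property holds. For any valuation, with utilities scaled to $[0,1]$, the regret is at most (1) times $\mathrm{poly}(n,m,D,\log T)$.

**Online Personalized Pricing.** A seller posts one price to each of $n$ buyers, sees who buys, and pays an arbitrary known cost for serving that set. Suppose that values lie on a grid of size $m$, and that the value vectors come from $D$ unknown market conditions. Prices are again threshold tests, so the same bound holds.

## A Proofs Omitted from Section 3

### Proof of Lemma 3.4

Delete the outcomes that have probability zero under every $x\in\mathcal X$, and set $\eta=(2MT)^{-1/2}$. The algorithm is entropic mirror descent with estimates $z_t$ defined below. It starts from the KL projection of the uniform distribution onto $\mathcal X$, and $x_{t+1}$ is the KL projection of $x_te^{-\eta z_t}$. All iterates have full support.

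If $z_t\ge-1/\eta$, the Pythagorean inequality for KL projections and the bound $e^y\le1+y+y^2$ for $y\le1$ give

$$
\mathrm{KL}(x\|x_{t+1})\le\mathrm{KL}(x\|x_t)-\eta\langle x_t-x,z_t\rangle+\eta^2\langle x_t,z_t^2\rangle.
$$

Since $\mathrm{KL}(x\|x_1)\le\ln|\Omega|$, summing yields

$$
\sum_t\langle x_t-x,z_t\rangle\le\frac{\ln|\Omega|}{\eta}+\eta\sum_t\langle x_t,z_t^2\rangle. \tag{2}
$$

**The estimates.** We apply the least-squares estimator of Dani et al. (2007) in stages, so that its bias stays bounded on a miss. Fix a round and a layer $g$ with list $Y$. Let $\psi(\omega)=(\ell(\omega,k))_{k\in Y}$. Start with $O=\Omega_g$, and repeat the following while $p:=x_t(O)\ge1/T$.

1. Let $\Sigma=\sum_{\omega\in O}x_t(\omega)\psi(\omega)\psi(\omega)^\top$, with pseudoinverse $\Sigma^+$.
2. *Settle* every $\omega\in O$ with $\psi(\omega)^\top\Sigma^+\psi(\omega)\le2M/p$, by defining
$$
c(\omega,\omega')=\psi(\omega)^\top\Sigma^+\psi(\omega')\ \text{ for }\omega'\in O,\qquad v_t(\omega)=2M/p,
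$$
and $c(\omega,\omega')=0$ for $\omega'\notin O$.
3. Remove the settled outcomes from $O$.

We have $\sum_{\omega\in O}x_t(\omega)\psi(\omega)^\top\Sigma^+\psi(\omega)=\operatorname{rank}\Sigma\le M$. By Markov's inequality, each stage at least halves $p$, so there are at most $\log_2(2T)$ stages.

Set $z_t=v_t=0$ on the outcomes that are never settled, including those in $\Omega_0$. Their total probability is at most $(G+1)/T$. Moreover,

$$
v_t\le2MT=\eta^{-2},\qquad\langle x_t,v_t\rangle\le2MG\log_2(2T). \tag{3}
$$

Let $\omega\in\Omega_g$ be settled, and let $\mathbb E_t$ denote expectation over $\omega_t\sim x_t$. Since $x_t(\omega)>0$, the vector $\psi(\omega)$ is in the range of the matrix $\Sigma$ of its stage. Hence

$$
\mathbb E_t[c(\omega,\omega_t)\psi(\omega_t)]=\psi(\omega),\qquad
\mathbb E_t[c(\omega,\omega_t)^2]\le v_t(\omega),\qquad
\mathbb E_t|c(\omega,\omega_t)|\le\sqrt{p\,v_t(\omega)}=\sqrt{2M},
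$$

where the last bound is Cauchy–Schwarz on the event $\omega_t\in O$.

The quantity $\hat\ell(\omega)=c(\omega,\omega_t)\,\ell_t(\omega_t)$ is observable. It is unbiased for $\ell_t(\omega)$ if $k_t\in Y$. Otherwise, its bias is at most $1+\sqrt{2M}\le3\sqrt M$ in absolute value. Define

$$
z_t(\omega)=\max\Big\{\hat\ell(\omega),-\frac1{2\eta}\Big\}-\frac\eta2v_t(\omega).
$$

By (3), $z_t\ge-1/\eta$ and $\mathbb E_tz_t^2\le2v_t+\eta^2v_t^2/2\le\frac52v_t$. For every real $y$, we have $0\le\max\{y,-1/(2\eta)\}-y\le\eta y^2/2$. Therefore

$$
\mathbb E_t\hat\ell(\omega)-\frac\eta2v_t(\omega)\le\mathbb E_tz_t(\omega)\le\mathbb E_t\hat\ell(\omega).
$$

**The regret.** On unsettled outcomes, $\ell_t-z_t\in[0,1]$. Using (L3) for both $x_t$ and $x$, we get

$$
\langle x_t-x,\ell_t-\mathbb E_tz_t\rangle\le\frac{G+1}T+\frac\eta2\langle x_t,v_t\rangle+6\kappa\sqrt M\sum_gq_g\,\mathbb 1[t\text{ is a miss for }g].
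$$

Sum over $t$, take expectations, and add (2). The terms involving $v_t$ total at most $3\eta\,\mathbb E\sum_t\langle x_t,v_t\rangle\le3G\log_2(2T)\sqrt{2MT}$, which proves the claim. ∎

### Proof of Lemma 3.5

The potential $\sum_{k\in\overline{\mathcal K}}\ln(w(k)/(2D))$ is initially at least $-nD\ln m$, and it is never positive. A promotion doubles at least one of these weights, and then divides all weights by less than $1+1/(2D)$. The potential thus grows by at least $\ln2-1/2>1/6$. ∎

### Proof of Lemma 3.6

We use induction on $n$. For $n=0$, the set $\mathcal K$ is a single point, and we take $Y=\mathcal K$ and $Q=\emptyset$.

Let $n\ge1$. Since $\binom\alpha{\le\beta}>1$, both $\alpha$ and $\beta$ are positive. Write $\mathcal K=\mathcal K_1\times\mathcal K'$, and call $w(C\times\mathcal K')$ the weight of $C\subseteq\mathcal K_1$.

For each $j\in\mathcal K_1$ we choose a test $\sigma_j$ and integers $\alpha_j,\beta_j$. Let $C_j$ be the cell of $\sigma_j$ that contains $j$, and let $W_j$ be its weight. Our choices will satisfy $W_j<\binom{\alpha_j}{\le\beta_j}$.

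*Case 1: some test has all its cells of weight less than $\binom{\alpha-1}{\le\beta}$.* Use this test for every $j$, with $(\alpha_j,\beta_j)=(\alpha-1,\beta)$. Then $\sum_jW_jm^{\alpha_j}\le Wm^\alpha$. The sum of $W_jm^{\beta_j}$ over the distinct cells is $Wm^\beta$.

*Case 2: every test $\sigma$ has a cell $C_\sigma$ of weight at least $\binom{\alpha-1}{\le\beta}$.* Let $\sigma^*$ maximize the weight of $\mathcal K_1\setminus C_\sigma$, and call the maximum $V$. By Pascal's identity,

$$
V<\binom\alpha{\le\beta}-\binom{\alpha-1}{\le\beta}=\binom{\alpha-1}{\le\beta-1}.
$$

Distinct types are separated by some test, so at most one type belongs to every $C_\sigma$. If this type exists, assign it $\sigma^*$ and $(\alpha,\beta)$; its cell has weight $W-V$. Assign every other type $j$ a test $\sigma$ with $j\notin C_\sigma$, together with $(\alpha-1,\beta-1)$; its cell has weight at most $V$. Then

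$$
\sum_jW_jm^{\alpha_j}\le(W-V)m^\alpha+m\cdot Vm^{\alpha-1}=Wm^\alpha,
$$

and likewise $\sum_jW_jm^{\beta_j}\le Wm^\beta$.

*The recursion.* Define weights $w_j(k')=\sum_{j'\in C_j}w(j',k')$ on $\mathcal K'$, of total $W_j$. If $W_j\ge1$, obtain $Y_j$ and $Q_j$ by induction with parameters $(\alpha_j,\beta_j)$. If $W_j<1$, let $Y_j=\emptyset$, and let $Q_j$ contain one arbitrary query on $\mathcal K'$; all its cells are light under $w_j$. In Case 1, use the same $Y_j,Q_j$ for types in the same cell. Set

$$
Y=\{(j,k'):k'\in Y_j\},\qquad Q=\{(\sigma_j,s'):j\in\mathcal K_1,\ s'\in Q_j\}.
$$

Then $|Y|\le Wm^\alpha$ and $|Q|\le m+(n-1)Wm^\beta\le nWm^\beta$.

If $(j,k')\notin Y$, then $k'$ lies in a cell $B'$ of some $s'\in Q_j$ with $w_j(B')<1$. So $(j,k')$ lies in the cell $C_j\times B'$ of $(\sigma_j,s')$, whose weight is $w_j(B')<1$. ∎

### Proof of Lemma 3.7

Consider first a single component. The whole type set is estimable, and so is every cell of a test.

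The singleton of a movable type $j$ is also estimable. Let $\sigma,\sigma'$ differ only at $j$, and put $f(a)=\mathbb 1[a=\sigma(j)]-\mathbb 1[a=\sigma'(j)]$. Choose $(\sigma,f)$ or $(\sigma',-f)$ with equal probability. The expectation at a type $j'$ is

$$
\tfrac12\big(f(\sigma(j'))-f(\sigma'(j'))\big)=\mathbb 1[j'=j].
$$

Products of estimable sets on disjoint groups of components are estimable: draw the pairs independently and multiply the functions.

We now choose estimable sets $C_j\ni j$, for $j\in\mathcal K_1$, whose weights satisfy $\sum_jW_j^2\le W^2$. If all types are rigid, each singleton is a cell, and we take $C_j=\{j\}$. Otherwise, let $j^*$ be a movable type of maximum weight $V$, and let $\sigma,\sigma'$ differ only at $j^*$.

- For movable $j$, take $C_j=\{j\}$. These types contribute at most $VW$ to the sum of squares.
- For rigid $j$, take $C_j=\{j'\ne j^*:\sigma(j')=\sigma(j)\}$. This is a cell of $\sigma$ or of $\sigma'$, because one of them gives $j^*$ an answer different from $\sigma(j)$. Distinct rigid types have different answers, so these sets are disjoint. They avoid $j^*$, and hence contribute at most $(W-V)^2$.

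The total is at most $VW+(W-V)^2\le W^2$.

Finally, use induction on $n$ with the weights $w_j$ of the previous proof. For $n=0$, take $Y=\mathcal K$ and no sets. If $W_j<1$, let $Y_j=\emptyset$ and include the light set $C_j\times\mathcal K'$. Otherwise, take $Y_j$ from the induction, and include $C_j\times B'$ for each set $B'$ it provides. These sets are light and estimable, and they cover the complement of $Y=\{(j,k'):k'\in Y_j\}$. We have $|Y|\le\sum_jW_j^2\le W^2$, and the number of sets is at most $m+(n-1)m\sum_jW_j^2\le nmW^2$. ∎

### Proof of Theorem 3.3

The lists depend only on the exploration coins and on the exploration rounds, and neither depends on $\mathfrak R$. Condition on this randomness and apply Lemma 3.4 to the remaining rounds. Taking expectations gives

$$
R_T\le\gamma T+\sqrt{2MT}\big(\ln|\Omega|+3G\log_2(2T)\big)+G+1+6\kappa\sqrt M\sum_gq_g\,\mathbb EF_g. \tag{4}
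$$

In any round, a given probe of layer $g$ is selected and succeeds with conditional probability $p_g:=\gamma q_g/(GN)$.

**Part (a).** If $m^h\ge T$, the claim is trivial. If $h=n$, list all the profiles and take $\gamma=0$; there are no misses, and (4) gives the claim.

Otherwise $h=\log_2D$. Put $\beta=\lfloor\frac12\log_2(2D)\rfloor+1$ and $\alpha=2\beta+1$. Then $\binom\alpha{\le\beta}=4^\beta>2D$ and $2\beta\le h+3$. Lemma 3.6 applies with

$$
M=2Dm^\alpha\le2Dm^{h+4},\qquad N=2nDm^\beta\le2nDm^{(h+3)/2}.
$$

When a probe succeeds and the observed cell is light, promote that cell. It contains $k_t$, so each layer makes at most $U$ promotions. In a round that is a miss for layer $g$, that layer makes a promotion with conditional probability at least $p_g$. Hence $p_g\,\mathbb EF_g\le U$, that is, $q_g\,\mathbb EF_g\le UGN/\gamma$.

The last term of (4) is therefore at most $6\kappa G^2UN\sqrt M/\gamma$, where $N\sqrt M\le3nD^{3/2}m^{h+7/2}$. Choosing $\gamma=\sqrt{m^h/T}$ proves (a).

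**Part (b).** Use Lemma 3.7 with $M=4D^2$, $N=4nmD^2$ and $\gamma=T^{-1/3}$. Fix a layer $g$, and let

$$
\iota=\ln(2NT^3),\qquad\tau=2\sqrt{p_gT\iota}+2\iota.
$$

Let $B_{t,i}$ be the $i$-th light set at round $t$, or the empty set if there is none. Put $Z_{t,i}=f(s(k_t))$ if its probe is selected, draws the pair $(s,f)$, and succeeds. Put $Z_{t,i}=0$ otherwise. Given the past, $Z_{t,i}$ has mean $p_g\mathbb 1[k_t\in B_{t,i}]$ and second moment at most $p_g$.

The promotions of the layer divide time into *epochs*. Counter $i$ is the sum of $Z_{t,i}$ over the current epoch. When a counter exceeds $\tau$, promote its set and reset all the counters of the layer.

Freedman's inequality (1975) states the following. If martingale differences are bounded by $2$ in absolute value and their conditional variances sum to at most $V$, then their sum exceeds $\tau$ in absolute value with probability at most $2\exp(-\tau^2/(2V+4\tau/3))$.

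Here $V=p_gT$ and $\tau^2\ge4p_gT\iota+2\iota\tau$, so this probability is at most $2e^{-\iota}$. By a union bound, with probability at least $1-1/T$,

$$
\Big|\sum_{t\in I}\big(Z_{t,i}-p_g\mathbb 1[k_t\in B_{t,i}]\big)\Big|\le\tau\qquad\text{for all }i\in[N]\text{ and all intervals }I\subseteq[T].
$$

On this event, a counter can exceed $\tau$ only if its set contains some $k_t$. By Lemma 3.5, there are at most $U+1$ epochs. No counter ever exceeds $\tau+1$, so in each epoch each set contains $k_t$ in at most $(2\tau+1)/p_g$ rounds. Every miss belongs to one of the sets, and therefore

$$
q_g\,\mathbb EF_g\le1+(U+1)N\,\frac{q_g(2\tau+1)}{p_g}\le1+(U+1)N\left(4\sqrt{\frac{GNT\iota}\gamma}+\frac{(4\iota+1)GN}\gamma\right).
$$

The right-hand side is $O(UGN^2\iota\,T^{2/3})$. Substituting into (4) proves (b). ∎

**Remark A.1 (unknown $D$).** Start with the guess $D'=2$. Restart with $2D'$ whenever a layer makes more than $6nD'\ln m$ promotions. Restart times depend only on the exploration randomness, and the bounds on misses use the correctness of the guess only to limit the number of promotions. So each phase obeys the bounds above, up to constants, with $D'$ in place of $D$. Once $D'\ge D$ there is no further restart, except with probability at most $G/T$ in part (b). Since $m^{\log_2(2D)}=m\cdot m^{\log_2D}$, only the polynomial factors change.

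## B Proofs Omitted from Section 4

### Proof of Lemma 4.1

Let $i^*=\lceil\log_2(ndT)\rceil$. For $\theta\in\Theta$ and $0\le i\le i^*$, define the convex set

$$
\Lambda_{\theta,i}=\{\lambda\in[0,1]^\Theta:\lambda_\theta=2^{-i}\}.
$$

Let $\mathcal S_r^{\theta,i}$ be the signals of receiver $r$ that are persuasive at some point of $\Lambda_{\theta,i}$. Halving $\lambda$ shows that these sets increase with $i$. With $\mathcal S^{\theta,-1}=\emptyset$, put

$$
\Omega_{\theta,i}=\{(\theta,s):s\in\mathcal S^{\theta,i}\setminus\mathcal S^{\theta,i-1}\},\qquad q_{\theta,i}=\mu_\theta2^{-i}.
$$

The remaining outcomes form $\Omega_0$. Property (L1) is immediate.

**Property (L2).** Let $s=(\sigma_r)_r$, with $\sigma_r$ persuasive at $\lambda^r\in\Lambda_{\theta,i}$. Choose $\sigma_r'$ persuasive at $\mathbf 1-\lambda^r$. Draw one uniform variable $\rho\in[0,1]$. In state $\theta'$, send receiver $r$ the signal $\sigma_r$ if $\rho\le\lambda^r_{\theta'}$, and $\sigma_r'$ otherwise. This scheme is persuasive; if $\sigma_r=\sigma_r'$, that signal is persuasive at the sum of the two vectors. The scheme sends $s$ with probability at least $\mu_\theta2^{-i}$.

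**Property (L3).** Let $\phi\in\mathcal P$, $\sigma\notin\mathcal S_r^{\theta,i}$ and $\lambda=(\phi^r_{\theta'}(\sigma))_{\theta'}$. Then $\lambda_\theta\le2^{-i}\max_{\theta'}\lambda_{\theta'}$, since otherwise $\sigma$ would be persuasive at $2^{-i}\lambda/\lambda_\theta\in\Lambda_{\theta,i}$. In particular,

$$
\phi^r_\theta(\sigma)\le2^{-i}\sum_{\theta'}\phi^r_{\theta'}(\sigma).
$$

Summing over all such $\sigma$ and over $r$ gives $\Pr_{s\sim\phi_\theta}[s\notin\mathcal S^{\theta,i}]\le nd\,2^{-i}$. Applying this at level $i-1$ gives $x(\Omega_{\theta,i})\le2nd\,q_{\theta,i}$ for $i\ge1$, and the case $i=0$ is trivial. Applying it at level $i^*$ gives $x(\Omega_0)\le1/T$.

**Switching property.** Suppose that type $j$ is not rigid in layer $(\theta,i)$. For each action, consider the points of $\Lambda_{\theta,i}$ at which it is a best response for $j$. These finitely many closed sets cover the connected set $\Lambda_{\theta,i}$, and at least two are nonempty. Hence two of them intersect. At a point of the intersection, fix a best response for every other type, and give $j$ either of the two actions. This yields two signals in $\mathcal S_r^{\theta,i}$ that differ only at $j$. ∎

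## C Proofs Omitted from Section 5

### Proof of Theorem 5.1

**The instance.** There are three equally likely states, and $A=\{0,1\}$. Associate the states with the vertices $y_\theta\in\mathbb R^2$ of an equilateral triangle centered at the origin, with $\|y_\theta\|=16$. A posterior $\xi$ corresponds to the point $y=\sum_\theta\xi_\theta y_\theta$. Conversely, $\xi_\theta=\frac13+\frac{2}{3\cdot16^2}\langle y,y_\theta\rangle$, so every $\xi_\theta$ is at least $1/4$ when $\|y\|\le2$.

Let $v_1,\dots,v_L$ be equally spaced unit vectors. Choose $\delta\in(0,1/8]$ so that:

- $(1+2\delta)\cos(2\pi/L)<1-\delta$;
- no point $y$ of the triangle has $\langle v_l,y\rangle\in[1,1+3\delta]$ for three distinct $l$.

The second condition holds for small $\delta$ by compactness. Otherwise, some $y$ would satisfy $\langle v_l,y\rangle=1$ for three distinct $l$, and a line would meet the unit circle three times.

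Each of the first $\nu$ receivers has two *constant* types, for which action $0$ or action $1$ is strictly dominant. Its other types have one of two forms. For type $\mathrm{up}(l,\rho)$, the advantage of action $1$ in state $\theta$ is a fixed positive multiple of $\langle v_l,y_\theta\rangle-\rho$. For type $\mathrm{down}(l,\rho)$, it is the negative of this. For each $l\in[L]$, we include:

- two *special* types, $\mathrm{up}(l,1)$ and $\mathrm{down}(l,1)$;
- three *guard* types, $\mathrm{down}(l,1-\delta)$, $\mathrm{up}(l,1+\delta)$ and $\mathrm{down}(l,1+3\delta)$.

The last receiver has only the two constant types.

The sender's utility does not depend on the state. If the last receiver plays $1$, it is the fraction of the first $\nu$ receivers who play $1$. Otherwise, it is $1$ if an even number of them play $1$, and $0$ if not.

**Cheap signals.** Consider a signal $\sigma$ sent with positive probability to one of the first $\nu$ receivers, and let $y$ be its posterior. The first two guards of direction $l$ cannot both play $1$, so at most two of the three do. If exactly two do, then

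$$
\langle v_l,y\rangle\le1-\delta\qquad\text{or}\qquad1+\delta\le\langle v_l,y\rangle\le1+3\delta.
$$

Call $\sigma$ *cheap* if it recommends $1$ to exactly $2L$ guards. Under a cheap signal, the special types have strict preferences, so $\mathrm{up}(l,1)$ and $\mathrm{down}(l,1)$ play opposite actions. The set $I(\sigma)=\{l:\sigma(\mathrm{up}(l,1))=1\}$ has at most two elements, by the choice of $\delta$.

A signal profile is *cheap* if its first $\nu$ signals are cheap, and *costly* otherwise. It *hits* $\mathbf l\in[L]^\nu$ if it is cheap and $l_r\in I(\sigma_r)$ for all $r\le\nu$. A signal profile hits at most $2^\nu$ vectors.

For each $\mathbf l$, there is a scheme $\phi^{\mathbf l}$ that is always cheap and hits $\mathbf l$ with probability at least $1/4$. To construct it, let $\xi^r$ be the posterior corresponding to $y^r=(1+2\delta)v_{l_r}$. Use the scheme in the proof of (L2) with $\lambda^r=\xi^r$. The two posteriors of receiver $r$ correspond to $y^r$ and $-y^r/2$, and both give cheap signals. The first has $I(\sigma_r)=\{l_r\}$. All $\nu$ receivers get their first signal whenever the common uniform variable is at most $1/4$.

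**The adversary.** Profiles are drawn independently from one of the following distributions. Under $P_0$, each round is of one of two equally likely kinds.

- In a *guard round*, the last receiver has constant type $1$. The others share one uniformly random guard type.
- In a *parity round*, the last receiver has constant type $0$. Receiver $r\le\nu$ has constant type $b_r$, where $b$ is uniform in $\{0,1\}^\nu$.

The distribution $P_{\mathbf l}$ is the same, except that a parity round is *planted* with probability $\epsilon$. Let $b_{\nu+1}=b_1$. In a planted round, each receiver $r\le\nu$ with $b_{r+1}=1$ instead has type $\mathrm{up}(l_r,1)$ if $b_r=0$, and type $\mathrm{down}(l_r,1)$ if $b_r=1$.

Each distribution is supported on at most $2^{\nu+1}+3L$ profiles. We set

$$
c=\frac1{6L\nu},\qquad J=(L/2)^\nu\ge8,\qquad\epsilon=\frac{c}{16\cdot2^{\nu/2}}\min\Big\{T^{-1/3},\sqrt{J/T}\Big\}.
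$$

In a planted round, a cheap signal profile produces the actions

$$
a_r=b_r+\mathbb 1[l_r\in I(\sigma_r)]\,b_{r+1}\pmod2.
$$

If the profile does not hit $\mathbf l$, then $a_r=b_r$ for some fixed $r$. Going backward around the cycle recovers all of $b$ from $a$, so $a$ is uniform. If the profile hits $\mathbf l$, the linear map $b\mapsto a$ has a one-dimensional kernel, and $a$ is uniform on the vectors of even parity.

**Utilities.** Guard rounds contribute $1/3$ to the expected utility of a cheap profile, and at most $1/3-c$ to that of a costly one. Under $P_0$, parity rounds contribute $1/4$. Thus, under $P_0$, a cheap profile earns $7/12$ and a costly one earns at most $7/12-c$.

Under $P_{\mathbf l}$, a profile that hits $\mathbf l$ earns $7/12+\epsilon/4$. Any other cheap profile earns $7/12$. A costly profile earns at most $7/12-c+\epsilon/4\le7/12$.

Let $X$ be the number of rounds in which the algorithm sends a costly profile, and let $H_{\mathbf l}$ be the number in which it hits $\mathbf l$. Comparing with $\phi^{\mathbf l}$, its expected regret is at least

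$$
c\,\mathbb E_0X\ \text{ under }P_0,\qquad\frac\epsilon4\Big(\frac T4-\mathbb E_{\mathbf l}H_{\mathbf l}\Big)\ \text{ under }P_{\mathbf l}. \tag{5}
$$

If $\mathbb E_0X\ge T^{2/3}$, the first bound proves the theorem. Assume otherwise. Since $\sum_{\mathbf l}H_{\mathbf l}\le2^\nu T$, we can fix $\mathbf l$ with $\mathbb E_0H_{\mathbf l}\le T/J$.

**Information.** The last receiver's action reveals the kind of round, and guard rounds have the same law under $P_0$ and $P_{\mathbf l}$. Fix a signal profile. Let $\pi_0$ be uniform on $\{0,1\}^\nu$, and let $\pi$ be the law of $a$ in a planted round. Using $\mathrm{KL}\le\chi^2$ and $\epsilon\le1/2$, the divergence between the observations of one round is

$$
\tfrac12\,\mathrm{KL}\big(\pi_0\,\big\|\,(1-\epsilon)\pi_0+\epsilon\pi\big)\le\frac{\epsilon^2}{2(1-\epsilon)}\,\chi^2(\pi\|\pi_0)\le\epsilon^2\chi^2(\pi\|\pi_0).
$$

The quantity $\chi^2(\pi\|\pi_0)$ equals $1$ for a hit and $0$ for any other cheap profile. For a costly profile it is at most $2^\nu$. By the chain rule, the divergence between the laws of the whole interaction is at most

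$$
\epsilon^2\big(2^\nu T^{2/3}+T/J\big)\le\frac1{128}.
$$

Pinsker's inequality gives $\mathbb E_{\mathbf l}H_{\mathbf l}\le T/J+T/16\le3T/16$. By (5), the expected regret under $P_{\mathbf l}$ is at least $\epsilon T/64$, which is the stated bound. In either case, some fixed sequence in the support attains at least the expected regret. ∎

### Proof of Corollary 5.2

Take $L=\lfloor m/6\rfloor\ge16$ and $\nu=\min\{n-1,\lfloor\log_2D\rfloor-2\}\ge1$. Then $5L+2\le m$ and $2^{\nu+1}+3L\le D$. Since $L/2\ge m/16$ and $\nu\ge h-3$,

$$
(L/2)^\nu\ge m^{h-3}/D^4.
$$

Finally, $L\nu2^{\nu/2}\le mD$. Substituting into Theorem 5.1 gives the claim. ∎

### Proof of Corollary 5.3

For $\nu\ge3$, take $L=2^{\nu+1}$ and $T=2^{3\nu^2}$. The two terms in the minimum of Theorem 5.1 are then equal, so $R_T\ge2^{-O(\nu)}T^{2/3}$. All of $n$, $m$, $D$ and $\log T$ are $2^{O(\nu)}$, whereas $T^{2/3-\zeta}=2^{\Omega(\nu^2)}$. The proposed bound therefore fails for large $\nu$. ∎

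**Remark C.1 (few profiles).** The $3L$ guards can be merged into one type. Its action is a vector in $\{0,1\}^{3L}$, and its utility is the average of the guards' utilities. Make these new actions strictly dominated for the other types, and the old actions strictly dominated for the merged type. In guard rounds, pay the sender the overall fraction of ones. The proof of Theorem 5.1 is unchanged, and the support shrinks to at most $2^{\nu+1}+1$ profiles. The bound of Corollary 5.2 then holds for all $n\ge2$, $m\ge96$ and $D\ge8$, with $\log|A|=O(m)$. It again matches Theorem 4.2 up to polynomial factors.
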